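\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Weak uniqueness for super-Brownian motion with interactive branching:
a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ji, Xiong and Yang stated a weak uniqueness theorem for super-Brownian motion
whose branching rate depends on the population and is constant in space between
$n$ fixed points. We show that their statement is true if and only if $n=0$.
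For $n=0$ we give a one-page proof that uses no SPDE. For every $n\ge1$ we
construct coefficients and an initial density that satisfy all their hypotheses
and admit two solutions with different laws. A short proof of existence for all
$n$ is included.
\end{abstract}

\section{Introduction and main results}

Write $M(\R)$ for the space of finite measures on $\R$ with the weak topology,
and $\la\nu,\phi\ra$ for $\int\phi\,d\nu$. Fix $\mu_0$ in the set $C_c(\R)^+$ of
nonnegative continuous functions with compact support. A continuous
$M(\R)$-valued process $X$, with $X_t(dx)=\mu_t(x)dx$, solves the martingale
problem (MP) if for each $\phi\in C_b^2(\R)$
\begin{equation}\label{mp1}
M_t(\phi)=\la X_t,\phi\ra-\la\mu_0,\phi\ra-\frac12\int_0^t\la X_s,\phi''\ra\,ds
\end{equation}
is a continuous martingale and
\begin{equation}\label{mp2}
\la M(\phi)\ra_t=\int_0^t\la X_s,\gamma(\mu_s,\cdot)\phi^2\ra\,ds .
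\end{equation}
Weak uniqueness means that all solutions have the same law. For constant
$\gamma$ it follows from the log-Laplace equation, and in that case Konno and
Shiga \cite{KS88} and Reimers \cite{R89} showed that the density is continuous.
Xiong \cite{X13} obtained another proof from an SPDE for the distribution
function of $X_t$.

Less is known when $\gamma$ depends on the population; see Perkins
\cite[Section V.5]{P02}. Models driven by the total mass were treated through
particle representations by Donnelly and Kurtz \cite{DK99}. Recently Li, Xiong
and Yang \cite{LXY26} proved weak uniqueness for local rates $G(x,\mu_t(x))$
that are bounded, continuous, strictly positive and locally Lipschitz in $x$.
The subject of this paper is the following class of nonlocal rates, introduced
by Ji, Xiong and Yang \cite{JXY23}.

\begin{con}\label{con}
There are $n\ge0$, points $-\infty=a_0<a_1<\dots<a_{n+1}=\infty$ and bounded
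continuous functions $g_0,\dots,g_n:[0,\infty)\to[0,\infty)$ such that
\[
\gamma(f,x)=\begin{cases}
g_i\big(f(a_{i+1})\big)^2,& a_i\le x<a_{i+1},\quad 0\le i<n,\\[2pt]
g_n\big(\int_{a_n}^\infty f(y)\,dy\big)^2,& x\ge a_n .
\end{cases}
\]
\end{con}

As in \cite{JXY23}, point values refer to the continuous version of the
density. The main theorem of that paper, \cite[Theorem 1.4]{JXY23}, asserts weak
uniqueness under Condition \ref{con} whenever
\begin{equation}\label{holder}
g_n\text{ is $\beta$-H\"older continuous for some }\beta\in[1/2,1].
\end{equation}
It is quoted as an established result in \cite{LXY26}. \emph{We do not prove it
at full strength, because it is false for every $n\ge1$.} We prove the remaining
case $n=0$ by a short argument and disprove all the others.

Let $\cS$ be the Polish space of nonnegative continuous integrable functions on
$\R$, where convergence means convergence both locally uniformly and in $L^1$.
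Condition \ref{con} is assumed throughout.

\begin{thm}\label{exist}
{\rm(i)} The MP has a solution. The density of any solution has paths in
$C([0,\infty),\cS)$.

{\rm(ii)} Let $\mu^\ell$ solve the MP with initial density $\mu_0$ and
coefficients $g_i^\ell$, where $g_i^\ell\to g_i$ uniformly as $\ell\to\infty$.
Then a subsequence of $(\mu^\ell)$ converges in law in $C([0,\infty),\cS)$ to a
solution with coefficients $g_i$.
\end{thm}

\begin{thm}\label{unique}
If $n=0$ and \eqref{holder} holds, then weak uniqueness holds for every
$\mu_0\in C_c(\R)^+$.
\end{thm}

\begin{thm}\label{counter}
Let $n\ge1$ and $a_1<\dots<a_n$ be arbitrary. There are $\mu_0\in C_c(\R)^+$ and
a compact set $D\subset(0,\infty)$ such that the MP with
\[
g_0(y)=\sqrt{\operatorname{dist}(y,D)\wedge1},\qquad g_1=\dots=g_n=0
\]
has two solutions with different laws.
\end{thm}

In this example every $g_i$ is $\frac12$-H\"older and every $g_i^2$ is
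Lipschitz. So imposing \eqref{holder} on all the coefficients does not repair
the statement. We do not decide whether uniqueness holds for $n\ge1$ under
stronger hypotheses, such as strictly positive or Lipschitz $g_i$.

\begin{rem}\rm
The gap in \cite{JXY23} can be seen without Theorem \ref{counter}. Proposition
3.1 and Lemma 3.2 there imply that $X_t((a_n,\infty))$ is a local martingale.
Let $n\ge1$ and let $\mu_0\ne0$ be supported to the left of $a_n$. This
nonnegative process then starts at $0$, so it would stay at $0$. But its mean is
$\int_{a_n}^\infty P_t\mu_0(x)\,dx>0$, where $P_t$ is the heat semigroup. The
missing term is the flow of mass across $a_n$. The equation for $X_t((a_n,x])$
is derived by testing against derivatives of compactly supported functions.
These have integral zero, so they cannot detect a term that depends on $t$
alone.
\end{rem}

The estimates behind Theorem \ref{exist} are of the kind used in
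\cite{KS88,R89,S94}. The idea behind Theorem \ref{unique} is that, given the
total mass, the normalized process is a Fleming--Viot process. It is due to
Etheridge and March \cite{EM91} and Perkins \cite{P92}, and we combine it with
the moment recursion of Dawson and Hochberg \cite{DH82}. None of their theorems
is used.

Theorem \ref{counter} is in the spirit of Girsanov's example \cite{G62} and its
SPDE analogue by Mueller, Mytnik and Perkins \cite{MMP14}, in which noise
sustains itself near a zero of the coefficient. See \cite{H26,XZ26} for related
pathwise nonuniqueness results for Volterra equations. In \cite{G62,MMP14} one
of the two solutions is constant. That is impossible here, since $\mu_0$ has
compact support. Instead we choose $\mu_0$ so that $t\mapsto P_t\mu_0(a_1)$ is
nearly a staircase, and we let $g_0$ vanish near the levels of its steps.

We write $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ for $t>0$, and $p_t=0$ for $t\le0$.
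The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and BDG stands for the
Burkholder--Davis--Gundy inequality. The letter $K$ denotes constants that need
not be the same at each occurrence. Sections 2, 3 and 4 prove Theorems
\ref{exist}, \ref{unique} and \ref{counter}, respectively. Section 3 can be read
on its own. Two lemmas needed in Section 4 are proved in Section 5.

\section{Proof of Theorem \ref{exist}}

Fix $\mu_0$ and $\bar\gamma<\infty$. Call a continuous $M(\R)$-valued process
\emph{admissible} if it satisfies \eqref{mp1} and \eqref{mp2} with
$\gamma(\mu_s,x)$ replaced by some progressively measurable rate
$\gamma_s(x)\in[0,\bar\gamma]$. Then $M$ extends to an orthogonal martingale
measure with intensity $\gamma_s(x)X_s(dx)ds$. Applying \eqref{mp1} to the
time-dependent test function $P_{t-s}\phi$ gives, for Schwartz functions $\phi$,
\begin{equation}\label{green}
\la X_t,\phi\ra=\la\mu_0,P_t\phi\ra+\int_0^t\!\!\int P_{t-s}\phi(y)\,M(ds,dy);
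\end{equation}
see \cite[Chapter 2]{W86} and \cite[Section II.5]{P02}. We also use the identity
$p_u^2=(4\pi u)^{-1/2}p_{u/2}$ and the standard bound (see \cite{S94})
\begin{equation}\label{kernel}
\int_0^\infty\!\!\int\big(p_{t-s}(x-z)-p_{r-s}(y-z)\big)^2dz\,ds
\le K\big(|t-r|^{1/2}+|x-y|\big).
\end{equation}

\begin{lemma}\label{apriori}
Every admissible process has a density with paths in $C([0,\infty),\cS)$, and
\begin{equation}\label{mild}
\mu_t(x)=P_t\mu_0(x)+\int_0^t\!\!\int p_{t-s}(x-y)\,M(ds,dy).
\end{equation}
The laws of all admissible densities form a tight family. For $t\le T$ and
$x\in\R$, the norms $\|\mu_t(x)\|_p$ and $\|\la X_t,1\ra\|_p$ are bounded by a
constant that depends only on $p,T,\mu_0,\bar\gamma$.
\end{lemma}

\begin{proof}
Let $m_p$ be the supremum of $\|\la X_t,p_u(x-\cdot)\ra\|_p$ over $t\le T$,
$u>0$ and $x\in\R$. By \eqref{green}, BDG and Minkowski's inequality,
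\[
m_1\le\sup\mu_0,\qquad m_{2p}\le\sup\mu_0+K(\sqrt T\,m_p)^{1/2}.
\]
So every $m_p$ is finite. The same recursion, started from \eqref{mp1} with
$\phi=1$, bounds the moments of the total mass.

For bounded continuous $f\ge0$ we have
$\la X_t,f\ra=\lim_{u\downarrow0}\int f(x)\la X_t,p_u(x-\cdot)\ra dx$, and hence
$\|\la X_t,f\ra\|_p\le m_p\int f$. By BDG and \eqref{kernel}, the stochastic
integral $v_t(x)$ in \eqref{mild} therefore satisfies $v_0=0$ and
\[
\|v_t(x)-v_r(y)\|_{2p}\le K\big(|t-r|^{1/4}+|x-y|^{1/2}\big),\qquad r,t\le T .
\]
This gives the moment bound. By Kolmogorov's criterion it also gives a jointly
continuous version, and tightness for locally uniform convergence. The
stochastic Fubini theorem and \eqref{green} identify \eqref{mild} as the density
of $X_t$, first for fixed $t$ and then, by continuity, for all $t$.

It remains to control the tails in $L^1$. Take a smooth $\phi$ with
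$1_{\{|x|\ge2\}}\le\phi\le1_{\{|x|\ge1\}}$. For large $R$ the process
\[
\la X_t,\phi(\cdot/R)\ra+R^{-2}\sup|\phi''|\,(T-t)\la X_t,1\ra,\qquad t\le T,
\]
is a nonnegative supermartingale with initial value at most $KR^{-2}$. Hence
$\Pp(\sup_{t\le T}X_t(|x|\ge2R)>\eta)\le K/(\eta R^2)$ for every $\eta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
The map $f\mapsto\gamma(f,\cdot)$ is continuous from $\cS$ into the bounded
functions with the supremum norm. Suppose that $\mu^\ell$ are admissible with
rates $\gamma^\ell$ and that, for every $T$,
\begin{equation}\label{close}
\int_0^T\sup_x|\gamma_s^\ell(x)-\gamma(\mu_s^\ell,x)|\,ds\to0
\quad\text{in probability}.
\end{equation}
By Lemma \ref{apriori} a subsequence converges in law. The right-hand sides of
\eqref{mp1} and \eqref{mp2} are continuous functions of the path in
$C([0,\infty),\cS)$, and the moments of the total mass give uniform
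integrability. So the martingale property of $M(\phi)$ and of
$M(\phi)^2-\la M(\phi)\ra$ passes to the limit, and the limit solves the MP.
This proves (ii).

For (i), recall that for each deterministic bounded Borel rate $c(x)\ge0$ there
is a continuous Markov process, super-Brownian motion, that satisfies
\eqref{mp1} and \eqref{mp2} with rate $c$ from any finite initial measure
\cite{F88}. Build $X^\ell$ by running, on each interval $[j/\ell,(j+1)/\ell]$,
the super-Brownian motion with rate
$\ell^{-1}\lfloor\ell\gamma(\mu^\ell_{j/\ell},\cdot)\rfloor$. Only finitely many
rate functions occur, and Lemma \ref{apriori} supplies $\mu^\ell_{j/\ell}\in\cS$
at each step. These processes are admissible, and their tightness implies
\eqref{close}.
\end{proof}

\section{Proof of Theorem \ref{unique}}

In this section $n=0$, so the rate is $g_0(Z_t)^2$ with $Z_t=\la X_t,1\ra$. Zero
is absorbing for the nonnegative martingale $Z$, so we may assume $Z_0>0$.

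\begin{proof}[Proof of Theorem \ref{unique}]
Put $\sigma(z)=g_0(z^+)\sqrt{z^+}$, so that $d\la Z\ra_t=\sigma(Z_t)^2dt$. Adjoin
an independent Brownian motion $B'$ and define a Brownian motion $B$ by
\[
dB=1_{\{\sigma(Z)>0\}}\sigma(Z)^{-1}dZ+1_{\{\sigma(Z)=0\}}dB' .
\]
Then $dZ=\sigma(Z)dB$. By \eqref{holder}, $\sigma$ is locally $\frac12$-H\"older,
and it has at most linear growth. For such $\sigma$ the Yamada--Watanabe theorem
\cite{YW71} says that $Z$ is a measurable function of $B$, and that its law
depends only on $\sigma$ and $Z_0$.

Fix $0<\eta<Z_0$, let $\tau=\inf\{t:Z_t\le\eta\}$, and set
$F_t(\xi)=\la X_{t\wedge\tau},e^{i\xi\cdot}\ra/Z_{t\wedge\tau}$ for $\xi\in\R$.
Then $|F_t(\xi)|\le1$. By It\^o's formula, up to time $\tau$,
\[
dF(\xi)=-\tfrac12\xi^2F(\xi)\,dt+dL(\xi),\qquad
dL(\xi)=Z^{-1}\big(dM(e^{i\xi\cdot})-F(\xi)\,dZ\big).
\]
With $\alpha=g_0(Z)^2/Z$, \eqref{mp2} gives the bilinear brackets
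\[
d\la L(\xi),Z\ra=0,\qquad
d\la L(\xi),L(\xi')\ra=\alpha\big(F(\xi+\xi')-F(\xi)F(\xi')\big)dt .
\]
In particular $L(\xi)$ is orthogonal to $B$.

Consider a product $\Pi_t=\prod_{j=1}^kF_{t\wedge t_j}(\xi_j)$. For $i<j$ let
$\Pi^{ij}$ be the product of $k-1$ factors obtained by replacing factors $i$ and
$j$ with $F_{t\wedge t_i\wedge t_j}(\xi_i+\xi_j)$. Put
$\alpha^{ij}_s=\alpha_s1_{\{s<t_i\wedge t_j\}}$ and
$c_s=\frac12\sum_j\xi_j^21_{\{s<t_j\}}+\sum_{i<j}\alpha_s^{ij}$. The product rule
gives
\begin{equation}\label{product}
\Pi_t=\Pi_0+\int_0^{t\wedge\tau}\Big(-c_s\Pi_s+\sum_{i<j}\alpha^{ij}_s\Pi^{ij}_s\Big)ds+L_t ,
\end{equation}
where $L$ is a bounded martingale orthogonal to $B$.

By It\^o's representation theorem, each bounded function of the path of $B$ is a
constant plus a stochastic integral against $B$. Hence $\E[L_t\mid B]=0$. The
quantities $\tau$, $c$ and $\alpha^{ij}$ are functions of $Z$, and so of $B$.
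Conditioning \eqref{product} on $B$ therefore gives a scalar linear ordinary
differential equation for $\E[\Pi_t\mid B]$, with source term
$\sum_{i<j}\alpha^{ij}_t\E[\Pi_t^{ij}\mid B]$. By induction on $k$,
$\E[\Pi_t\mid B]$ is a function of the path of $Z$, and this function is the same
for all solutions.

Thus $\E[G(Z)\prod_jF_{t_j}(\xi_j)]$ is the same for all solutions, for every
bounded measurable $G$. The variables $F_t(\xi)$ are bounded and their family is
closed under conjugation, so the joint law of $(Z,F)$ is determined. Hence so is
the law of $X_{\cdot\wedge\tau}$. Finally $X_{t\wedge\tau}\to X_t$ as
$\eta\downarrow0$, because zero is absorbing.
\end{proof}

\section{Proof of Theorem \ref{counter}}

By translation we take $a_1=0$. We shall raise or lower the rate on
$(-\infty,0)$ by a small constant, and show that the two perturbations have
different limits.

Put $\delta=1/100$ and, for $k\ge1$,
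\[
t_k=16^{-k},\qquad b_k=k^{\delta}4^{-k},\qquad d_k=k^{-\delta}4^{-k},\qquad
I_k=[t_k,t_{k-1}),
\]
\[
E_k=\big\{t\in I_k:\ t<(1+k^{-1/3})t_k\ \text{ or }\ t>(1-k^{-1/3})t_{k-1}\big\}.
\]
Note that $b_kd_k=t_k$, $b_{k+1}\le b_k/3$, and $|E_k|\le17k^{-1/3}t_k$. The
following lemma provides the staircase. It is proved in Section 5.

\begin{lemma}\label{stair}
There are $k_0$ and $\mu_0\in C_c(\R)^+$ with $\mu_0(0)=1$,
$|\mu_0-1|\le\frac14$ on $[-1,1]$ and $\la\mu_0,1\ra\le5$, such that
$h(t)=P_t\mu_0(0)$ satisfies, for all $k\ge k_0$,
\[
|h(t)-1|\le Kb_k\ \text{ on } I_k,\qquad
|h(t)-1-b_k|\le d_k/2\ \text{ on } I_k\setminus E_k .
\]
\end{lemma}

Fix this $\mu_0$, and increase $k_0$ so that $d_k\le b_k/10$ for $k\ge k_0$.
Define
\[
D=\{1\}\cup\bigcup_{k\ge k_0}[1+b_k-d_k,\,1+b_k+d_k],\qquad
\varphi(y)=\operatorname{dist}(y,D)\wedge1 .
\]
Then $\varphi(y)\le|y-1|$. Every point of $D$ outside the $k$th interval is at
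distance at least $b_k/2$ from $1+b_k$. Hence, for $k\ge k_0$,
\begin{equation}\label{phi}
\varphi(y)=(|y-1-b_k|-d_k)^+\qquad\text{if }|y-1-b_k|\le b_k/4 .
\end{equation}

For $0<|\eps|\le1$, let $\mu$ be any solution of the MP with
$g_0^2=(\varphi+\eps)^+$ and $g_1=\dots=g_n=0$. One exists by Theorem
\ref{exist}. In this section, constants never depend on $\eps$, $k$, $m$ or $t$.
Write
\[
Y_t=\mu_t(0)=h(t)+N_t,\qquad \gamma_t=(\varphi(Y_t)+\eps)^+ ,
\]
so that $M$ has intensity $\gamma_s1_{\{x<0\}}\mu_s(x)\,dx\,ds$. For a stopping
time $\tau\le1$, deterministic $f$ and $p\ge2$, Lemma \ref{apriori} and the BDG,
Minkowski and H\"older inequalities give
\begin{equation}\label{bdg}
\Big\|\int_0^\tau\!\!\int f\,dM\Big\|_p^2
\le K\int_0^1\|\gamma_s1_{\{s<\tau\}}\|_p\int f(s,x)^2dx\,ds .
\end{equation}
By \eqref{kernel} and \eqref{bdg}, the process
$N_t^\tau=\int_0^{t\wedge\tau}\!\int p_{t-s}(x)M(ds,dx)$ has a continuous version
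and $\sup_{t\ge0}\|N^\tau_t\|_p\le K$. By \eqref{mild}, it equals $N_t$ for
$t\le\tau$.

The two limits will be separated by the bounded continuous functionals
\[
\Psi_m=\lambda_m^{3/2}\int_0^\infty e^{-\lambda_mt}\varphi(\mu_t(0))\,dt,
\qquad\lambda_m=2^m,\quad m\ge1 .
\]
Errors will be measured by the function $w$ that equals $d_k+b_k1_{E_k}$ on
$I_k$. Since $\int_{I_k}w\le32k^{-\delta}t_k^{3/2}$,
\begin{equation}\label{w}
\lambda_m^{3/2}\int_0^1e^{-\lambda_mt}w(t)\,dt
\le32\sum_{k\ge1}k^{-\delta}(\lambda_mt_k)^{3/2}e^{-\lambda_mt_k}\le Km^{-\delta}.
\end{equation}
Indeed, the terms with $k\ge m/8$ contribute at most $Km^{-\delta}$, and the
others at most $K2^{-m/2}$.

We first show that a solution with lowered rate stays close to the staircase.

\begin{prop}\label{quiet}
There is a constant $K_1$ such that $\Pp(\Psi_m\le K_1m^{-\delta})\ge2/3$ for
all $\eps\in[-1,0)$ and $m\ge1$.
\end{prop}

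\begin{proof}
Let $T=t_{k_1-1}$, where $k_1\ge k_0$ will be chosen below. Define
\[
\tau=T\wedge\inf\{t:\ t\in I_k\text{ and }|N_t|\ge d_k/2\text{ for some }k\ge k_1\}.
\]
Since $Y$ is continuous and $\varphi(Y_0)=0<|\eps|$, both $\gamma$ and $N$ vanish
on a random initial interval. So $\tau>0$. By Lemma \ref{stair} and the
definition of $D$,
\begin{equation}\label{off}
\gamma_t\le\varphi(Y_t)\le Kb_k1_{E_k}(t)\qquad\text{for }t\in I_k,\ t<\tau .
\end{equation}

Fix $k\ge k_1$ and $p=100$. The set $E=\bigcup_{j\ge k}E_j$ has measure at most
$Kk^{-1/3}t_k$. For $r,t\le t_{k-1}$, \eqref{bdg}, \eqref{off} and \eqref{kernel}
give
\[
\|N_t^\tau\|_p^2\le Kb_k\int_{E\cap[0,t]}\frac{ds}{\sqrt{t-s}}
\le Kb_k(k^{-1/3}t_k)^{1/2},\qquad
\|N^\tau_t-N^\tau_r\|_p^2\le Kb_k|t-r|^{1/2}.
\]
Taking the geometric mean of the two bounds,
\[
\|N^\tau_t-N^\tau_r\|_p\le Kb_k^{1/2}(k^{-1/3}t_k)^{1/8}|t-r|^{1/8}.
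\]
As $p>8$, Kolmogorov's criterion, rescaled to $[0,t_{k-1}]$, yields
\[
\Big\|\sup_{t\le t_{k-1}}|N_t^\tau|\Big\|_p\le Kb_k^{1/2}k^{-1/24}t_k^{1/4}
=Kk^{3\delta/2-1/24}d_k\le Kk^{-1/50}d_k .
\]
If $\tau\in I_k$ then $|N^\tau_\tau|\ge d_k/2$. Hence
$\Pp(\tau\in I_k)\le Kk^{-2}$, with $K$ independent of $k_1$. Choose $k_1$ so
large that $\Pp(\tau<T)\le1/3$. On $\{\tau=T\}$, \eqref{off} and \eqref{w} give
$\Psi_m\le Km^{-\delta}+\lambda_m^{1/2}e^{-\lambda_mT}\le K_1m^{-\delta}$.
\end{proof}

When the rate is raised, it dominates $|N_t|$ up to a small error.

\begin{lemma}\label{dominate}
For $\eps\in(0,1]$, $p\ge1$ and $0<t<t_{k_0-1}$ we have
$\|(|N_t|-\gamma_t)^+\|_p\le Kw(t)$.
\end{lemma}

\begin{proof}
Let $t\in I_k$ and $\theta=\max(\eps,b_k/5)$. For $s\le t$ we have
$\gamma_s\le\eps+|h(s)-1|+|N_s|\le K\theta+|N_s|$. By \eqref{bdg}, the finite
number $y=\sup_{s\le t}\|N_s\|_{4p}$ satisfies $y^2\le K\sqrt{t_k}(\theta+y)$.
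Since $\sqrt{t_k}\le5\theta$, it follows that $y^2\le K\sqrt{t_k}\,\theta$.

If $|N_t|\le\eps$, then $|N_t|\le\gamma_t$. If $|N_t|\le b_k/5$ and $t\in E_k$,
then $|N_t|\le w(t)$. If $|N_t|\le b_k/5$ and $t\notin E_k$, then
$\gamma_t\ge|N_t|-2d_k$ by Lemma \ref{stair} and \eqref{phi}. In the only
remaining case $|N_t|>\theta$. So in all cases
\[
(|N_t|-\gamma_t)^+\le2w(t)+N_t^4/\theta^3 .
\]
The last term has $L^p$ norm at most $y^4/\theta^3\le Kt_k/\theta\le Kd_k$.
\end{proof}

The next proposition shows that the noise then sustains itself, however small
$\eps$ is.

\begin{prop}\label{noisy}
There is $m_0$ such that
$\Pp(\Psi_m\ge m^{-\delta/2}-\eps\lambda_m^{1/2})\ge2/3$ for all $\eps\in(0,1]$
and $m\ge m_0$.
\end{prop}

\begin{proof}
\emph{Step 1: localization.} Let
\[
\tau=T\wedge\inf\Big\{t:\ \sup_{-1\le x\le0}|\mu_t(x)-1|\ge\tfrac12
\ \text{ or }\ \la\mu_t,1\ra\ge6\Big\}.
\]
By the tightness in Lemma \ref{apriori}, we can fix $0<T\le t_{k_0-1}$ so that
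$\Pp(\tau<T)\le1/6$ for all $\eps$. For $s<\tau$ and $r\ge2$, splitting the
integral at $-1$ gives
\begin{equation}\label{flat}
\frac1{3r}\le\int_{-\infty}^0e^{rx}\mu_s(x)\,dx\le\frac8r .
\end{equation}
Put $q=4/\delta$ and
\begin{align*}
S_m&=\lambda_m^{3/2}\int_0^\tau e^{-\lambda_mt}\gamma_t\,dt,\\
R_m&=\lambda_m^{3/2}\int_0^Te^{-\lambda_mt}(|N_t|-\gamma_t)^+dt
+\lambda_m^{3/2}\int_T^\infty e^{-\lambda_mt}|N_t^\tau|\,dt .
\end{align*}
Lemma \ref{dominate} and \eqref{w} give $\|R_m\|_q\le Km^{-\delta}$. Moreover,
\begin{equation}\label{SR}
\lambda_m^{3/2}\int_0^\infty e^{-\lambda_mt}|N^\tau_t|\,dt\le S_m+R_m
\qquad\text{on }\{\tau=T\}.
\end{equation}

\emph{Step 2: a martingale of high dimension.} Fix $m$, and write
$\lambda=\lambda_m$ and $J=576(q+1)$. For $1\le j\le J$ let
\[
r_j=4^j\sqrt\lambda,\qquad \zeta_j=r_j+i\sqrt{r_j^2-2\lambda},\qquad
\xi^j_t=\sqrt{r_j}\int_0^{t\wedge\tau}\!\!\int e^{-\zeta_j^2s/2-\zeta_j|x|}M(ds,dx).
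\]
Then $\operatorname{Re}(\zeta_j^2/2)=\lambda$ and $|\zeta_j|\le\sqrt2\,r_j$. Since
$\int_0^\infty e^{-\zeta_j^2t/2}p_t(x)\,dt=\zeta_j^{-1}e^{-\zeta_j|x|}$, the
stochastic Fubini theorem gives
\[
\xi_T^j=\sqrt{r_j}\,\zeta_j\int_0^\infty e^{-\zeta_j^2t/2}N_t^\tau\,dt .
\]
Regard $\xi=(\xi^j)$ as a martingale in $\mathbb C^J=\R^{2J}$. By \eqref{SR},
\begin{equation}\label{xi}
|\xi_T|\le K\lambda^{-3/4}(S_m+R_m)\qquad\text{on }\{\tau=T\}.
\end{equation}

Let $\Gamma_s\,ds$ be the matrix of brackets of $\xi$, and put
$\kappa_s=e^{-2\lambda s}\gamma_s1_{\{s<\tau\}}$. The lower bound in \eqref{flat}
gives $\operatorname{tr}\Gamma_s\ge J\kappa_s/6$. The upper bound gives, for
$z\in\mathbb C^J=\R^{2J}$,
\[
z\cdot\Gamma_sz\le8\kappa_s\sum_{j,l}|z_j||z_l|\frac{\sqrt{r_jr_l}}{r_j+r_l}
\le8\kappa_s\sum_{j,l}|z_j||z_l|2^{-|j-l|}\le24\kappa_s|z|^2 .
\]
So the largest eigenvalue of $\Gamma_s$ is at most
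$\operatorname{tr}\Gamma_s/(4(q+1))$. Because $2\lambda=\lambda_{m+1}$, we also
have $\int_0^T\operatorname{tr}\Gamma_s\,ds\ge\lambda^{-3/2}S_{m+1}$. Lemma
\ref{ball} below and \eqref{xi} now show that, for all $u,v>0$,
\begin{equation}\label{step}
\Pp\big(\tau=T,\ S_{m+1}\ge v,\ S_m+R_m\le u\big)\le K(u^2/v)^q .
\end{equation}

\emph{Step 3: from short times to long times.} Let $\theta_m=m^{-\delta/2}$ and
\[
A_m=\{\tau=T,\ S_{m+1}\ge\theta_{m+1},\ S_m<\theta_m\}.
\]
By Markov's inequality and \eqref{step} with $u=2\theta_m$ and $v=\theta_{m+1}$,
\[
\Pp(A_m)\le\Pp(R_m>\theta_m)+K(\theta_m^2/\theta_{m+1})^q\le K\theta_m^q=Km^{-2}.
\]
On $\{\tau=T\}$ we have $S_l\ge\eps\lambda_l^{1/2}(1-e^{-\lambda_lT})\to\infty$ as
$l\to\infty$. So if $\tau=T$ and $S_m<\theta_m$, then $A_l$ occurs for some
$l\ge m$. Therefore $\Pp(S_m<\theta_m)\le1/6+K/m$, which is at most $1/3$ for
large $m$. Since $\Psi_m\ge S_m-\eps\lambda_m^{1/2}$, the result follows.
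\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix $m\ge m_0$ with $K_1m^{-\delta}<m^{-\delta/2}$. As $\eps\to0$, the functions
$\sqrt{(\varphi+\eps)^+}$ converge uniformly to $g_0=\sqrt\varphi$. Apply Theorem
\ref{exist}(ii) along a sequence $\eps\uparrow0$ and along a sequence
$\eps\downarrow0$. This gives two laws $\Pp^-$ and $\Pp^+$ of solutions of the
same MP, with coefficients $g_0,0,\dots,0$ and initial density $\mu_0$. Since
$\Psi_m$ is continuous, Propositions \ref{quiet} and \ref{noisy} and the
portmanteau theorem give
\[
\Pp^-(\Psi_m\le K_1m^{-\delta})\ge2/3,\qquad
\Pp^+(\Psi_m\ge m^{-\delta/2})\ge2/3 .
\]
The two events are disjoint, so $\Pp^-\ne\Pp^+$. The continuous density is a
measurable function of $X$, so the laws of the measure-valued processes differ
as well.
\end{proof}

\section{Appendix}

The first lemma is a variant of the usual argument that a Bessel process of high
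dimension is transient.

\begin{lemma}\label{ball}
Let $q>0$, and let $\xi$ be a continuous local martingale in $\R^d$ with
$\xi_0=0$ and matrix of brackets $\Gamma_s\,ds$. Suppose that the largest
eigenvalue of $\Gamma_s$ is always at most $\operatorname{tr}\Gamma_s/(4(q+1))$.
Put $Q_t=\int_0^t\operatorname{tr}\Gamma_s\,ds$. Then for all $T,u,v>0$,
\[
\Pp\big(Q_T\ge v,\ |\xi_T|^2\le u\big)\le(4u/v)^q .
\]
\end{lemma}

\begin{proof}
Let $V=u+|\xi|^2+\frac12(v-Q)^+$. The drift of $V$ is at least $\frac12dQ$, and
$d\la V\ra=4\,\xi\cdot\Gamma\xi\,dt\le V\,dQ/(q+1)$. By It\^o's formula the drift
of $V^{-q}$ is at most
\[
-\frac q2V^{-q-1}dQ+\frac{q(q+1)}2V^{-q-2}\,\frac{V\,dQ}{q+1}=0 .
\]
So $V^{-q}$ is a bounded supermartingale, and $\E V_T^{-q}\le(v/2)^{-q}$. On the
event in question $V_T\le2u$, and Markov's inequality finishes the proof.
\end{proof}

The staircase is built from Bernstein polynomials of a step function.

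\begin{proof}[Proof of Lemma \ref{stair}]
For $j\ge2$ let
\[
H_j(t)=\sum_{0\le l<j/2}\binom jl z^l(1-z)^{j-l},\qquad z=2^{-t/t_j}.
\]
This is a polynomial in $z$, and the absolute values of its coefficients sum to
at most $3^j$. Each power of $z$ has the form $e^{-\omega^2t/2}$, which is the
value at $0$ of $P_t$ applied to $\cos(\omega x)$. So there is a finite cosine sum
$f_j$ with
\[
P_tf_j(0)=H_j(t),\qquad |f_j|\le3^j,\qquad f_j(0)=H_j(0)=0 .
\]
Choose $k_*\ge2$ with $\sum_{j\ge k_*}3^jb_j\le1/4$, and a continuous $\chi$ with
$1_{[-1,1]}\le\chi\le1_{[-2,2]}$. Put
\[
f=1+\sum_{j\ge k_*}(b_j-b_{j+1})f_j,\qquad \mu_0=\chi f .
\]
Then $f$ is continuous, $f(0)=1$ and $|f-1|\le1/4$, so $\mu_0$ has the stated
properties. Let $k\ge k_*$ and $t\in I_k$. Chebyshev's inequality gives
$|h(t)-P_tf(0)|\le\frac54t\le20t_k=o(d_k)$. It therefore suffices to estimate
$P_tf(0)$.

If $z>1/2$ and $l<j/2$, or if $z\le1/2$ and $l\ge j/2$, then
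$z^l(1-z)^{j-l}\le(z(1-z))^{j/2}$. Consequently
\[
|H_j(t)-1_{\{t\ge t_j\}}|\le\psi(t/t_j)^{j/2},\qquad
\psi(u)=4\cdot2^{-u}(1-2^{-u})=1-(1-2^{1-u})^2 .
\]
Since $\sum_{j\ge k_*}(b_j-b_{j+1})1_{\{t\ge t_j\}}=b_k$, we obtain
\begin{equation}\label{sum}
|P_tf(0)-1-b_k|\le\sum_{j\ge k_*}b_j\,\psi(t/t_j)^{j/2}.
\end{equation}
From $\psi(u)\le\min(1,4u)$ and $t/t_j\le16^{j-k+1}$ we get
\[
b_j\,\psi(t/t_j)\le64\cdot3^{-|j-k|}b_k .
\]
So the right-hand side of \eqref{sum} is at most $Kb_k$, which is the first
assertion about $h$.

Now let $t\notin E_k$. Then $|t/t_j-1|\ge k^{-1/3}$ for every $j$. Because
$|1-2^{1-u}|\ge\frac12\min(|u-1|,1)$, it follows that
$\psi(t/t_j)\le\exp(-k^{-2/3}/4)$. For $j\ge k/2$ this gives
$\psi(t/t_j)^{j/2-1}\le2\exp(-k^{1/3}/16)$. The terms of \eqref{sum} with $j<k/2$
add up to at most $K3^{-k/2}b_k$. Hence the right-hand side of \eqref{sum} is at
most
\[
Kb_k\big(e^{-k^{1/3}/16}+3^{-k/2}\big)=o(d_k),
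\]
and the second assertion holds for all large $k$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{DH82} D.~A. Dawson and K.~J. Hochberg, Wandering random measures in the
Fleming--Viot model, \emph{Ann. Probab.} 10 (1982), 554--580.
\bibitem{DK99} P. Donnelly and T.~G. Kurtz, Particle representations for
measure-valued population models, \emph{Ann. Probab.} 27 (1999), 166--205.
\bibitem{EM91} A. Etheridge and P. March, A note on superprocesses,
\emph{Probab. Theory Related Fields} 89 (1991), 141--147.
\bibitem{F88} P.~J. Fitzsimmons, Construction and regularity of measure-valued
Markov branching processes, \emph{Israel J. Math.} 64 (1988), 337--361.
\bibitem{G62} I.~V. Girsanov, An example of non-uniqueness of the solution of the
stochastic equation of K. It\^o, \emph{Theory Probab. Appl.} 7 (1962), 325--331.
\bibitem{H26} F. Huber, When does pathwise uniqueness fail for stochastic Volterra
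equations? A kernel criterion and the Mytnik--Salisbury threshold,
arXiv:2612.11270.
\bibitem{JXY23} L. Ji, J. Xiong and X. Yang, Well-posedness of the martingale
problem for super-Brownian motion with interactive branching, arXiv:2303.05832.
Statement numbers refer to this version.
\bibitem{KS88} N. Konno and T. Shiga, Stochastic partial differential equations
for some measure-valued diffusions, \emph{Probab. Theory Related Fields} 79
(1988), 201--225.
\bibitem{LXY26} P.-S. Li, J. Xiong and X. Yang, Well-posedness and particle
approximation for a stochastic heat equation with density-dependent branching
noise, arXiv:2612.06210.
\bibitem{MMP14} C. Mueller, L. Mytnik and E. Perkins, Nonuniqueness for a
parabolic SPDE with $\frac34-\eps$-H\"older diffusion coefficients,
\emph{Ann. Probab.} 42 (2014), 2032--2112.
\bibitem{P92} E. Perkins, Conditional Dawson--Watanabe processes and Fleming--Viot
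processes, in \emph{Seminar on Stochastic Processes 1991}, Birkh\"auser, 1992,
143--156.
\bibitem{P02} E. Perkins, Dawson--Watanabe superprocesses and measure-valued
diffusions, in \emph{Lecture Notes in Math.} 1781, Springer, 2002.
\bibitem{R89} M. Reimers, One dimensional stochastic partial differential
equations and the branching measure diffusion, \emph{Probab. Theory Related
Fields} 81 (1989), 319--340.
\bibitem{S94} T. Shiga, Two contrasting properties of solutions for
one-dimensional stochastic partial differential equations, \emph{Canad. J. Math.}
46 (1994), 415--437.
\bibitem{W86} J.~B. Walsh, An introduction to stochastic partial differential
equations, in \emph{Lecture Notes in Math.} 1180, Springer, 1986, 265--439.
\bibitem{X13} J. Xiong, Super-Brownian motion as the unique strong solution to an
SPDE, \emph{Ann. Probab.} 41 (2013), 1030--1054.
\bibitem{XZ26} J. Xiong and J. Zheng, Pathwise nonuniqueness for fractional
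Volterra equations in the subcritical regime, arXiv:2612.05782.
\bibitem{YW71} T. Yamada and S. Watanabe, On the uniqueness of solutions of
stochastic differential equations, \emph{J. Math. Kyoto Univ.} 11 (1971),
155--167.
\end{thebibliography}

\end{document}
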